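\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
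\newcommand{\NN}{{\mathcal N}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title[Symmetric enveloping algebras]{Symmetric enveloping algebras of Temperley--Lieb--Jones subfactors have no Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Popa's symmetric enveloping algebra of an arbitrary II$_1$ subfactor with Temperley--Lieb--Jones standard invariant and index larger than $4$. We prove that each of its regular amenable subalgebras has nonamenable relative commutant. In particular, this factor has no Cartan subalgebra, and it is not a crossed product of the hyperfinite factor by an outer action of a group. The same is true after tensoring with any finite factor. The main step is a Popa--Vaes type dichotomy for normalizers, which we prove without using a comultiplication.
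\end{abstract}

\maketitle

\section*{Introduction}

To an extremal subfactor $N\subset M$ of finite index Popa~\cite{P94,P99} associated a II$_1$ factor $M\boxtimes_{e_N}M^\op$, the symmetric enveloping algebra. It contains $M\bar\otimes M^\op$ as an irreducible quasi-regular subfactor, and it plays the role of a crossed product of this subfactor by the standard invariant. For diagonal subfactors it is an actual crossed product by a discrete group. If $M$ is hyperfinite and the standard invariant is amenable, it is again hyperfinite, so it has a Cartan subalgebra and many crossed product decompositions, however far the standard invariant is from a group. This raises the question whether the absence of a group behind a nonamenable standard invariant can be seen in the isomorphism class of $M\boxtimes_{e_N}M^\op$.

The basic case is that of the Temperley--Lieb--Jones standard invariant, that is, of subfactors with principal graph $A_\infty$. Such subfactors exist for every index larger than $4$~\cite{P93}. For many values of the index they also exist in the hyperfinite factor $R$, see~\cite{Bi,Ki}, and by a recent result of Bisch and Nicoara~\cite{BN} there is a continuum of them for every index $\ge20$. We show that, for any $M$ and any index larger than $4$, a regular amenable subalgebra of $M\boxtimes_{e_N}M^\op$ cannot have amenable relative commutant. Thus this factor has no Cartan subalgebra and no regular irreducible hyperfinite subfactor. For $M\cong R$ we obtain factors that have a quasi-regular irreducible hyperfinite subfactor but no regular one. This should be compared with the case of maximal abelian subalgebras, for which quasi-regularity already implies regularity~\cite{P06a}.

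The closest earlier results concern groups and quantum groups. Ozawa and Popa~\cite{OP} showed how approximation properties control normalizers of amenable subalgebras in free group factors, and Chifan and Sinclair~\cite{CS} extended this to hyperbolic groups. Popa and Vaes~\cite{PV1,PV2} proved a dichotomy for normalizers in arbitrary tracial crossed products by these groups, and Isono~\cite{Is} carried it over to free quantum groups. In \cite{PV1,PV2} a general action is first reduced to the trivial one by means of the dual coaction. A tensor category has no such coaction in general, and for most values of the index the Temperley--Lieb--Jones category is not the representation category of a compact quantum group of Kac type. Its approximation properties are known~\cite{DFY,PV3}, but we are not aware of an earlier result on normalizers or Cartan subalgebras in the corresponding symmetric enveloping algebras.

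\smallskip
The paper has four sections. Section~\ref{sec:prelim} fixes the notation and states the results from the literature that we use.

In Section~\ref{sec:isometry} we consider the irreducible bimodules $X_n$ defined by the Jones--Wenzl projections. They form a subproduct system, in the sense that $X_{k+l}\subset X_k\otimes X_l$. By averaging these embeddings we get an isometry from the standard bimodule of $M\boxtimes_{e_N}M^\op$ into the coarse bimodule relative to $M\bar\otimes M^\op$, and we show that it asymptotically intertwines the multiplications on both sides. This is a categorical form of the Akemann--Ostrand property of free orthogonal quantum groups, due to Vergnioux~\cite{Ve} and Vaes and Vergnioux~\cite{VV}.

In Section~\ref{sec:normalizers} we prove that an amenable subalgebra either embeds into $M\bar\otimes M^\op$ in the sense of Popa, or has a normalizer that is amenable relative to $M\bar\otimes M^\op$. The plan of the proof is that of~\cite{OP,PV2}. What replaces the reduction to a trivial action is a grading on the von Neumann algebra carrying the almost invariant states.

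For a group measure space construction the first alternative does occur for a Cartan subalgebra. In Section~\ref{sec:regular} we show that here it cannot. Such an embedding would produce a regular graph whose balls grow at least as fast as the dimensions of $X_n$, while the fusion rules force this graph to have too many triangles or loops for that.

\bigskip

\section{Symmetric enveloping algebras}\label{sec:prelim}

All von Neumann algebras in our statements have separable preduals, and subalgebras are unital. A subalgebra is regular if the unitaries normalizing it generate the ambient algebra.

Throughout the paper $N\subset M$ is an inclusion of II$_1$ factors with principal graph $A_\infty$ and
$$
[M:N]=(q+q^{-1})^2,\qquad 0<q<1.
$$
The $M$-bimodules appearing in the Jones tower form a C$^*$-tensor category equivalent to the category of integer spin representations of $SU_q(2)$. Its simple objects $X_n$, $n\ge0$, are self-dual and satisfy
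$$
X_k\otimes X_l\cong X_{|k-l|}\oplus X_{|k-l|+1}\oplus\dots\oplus X_{k+l}.
$$
The left and right $M$-dimensions of $X_n$ are equal to
$$
d_n=[2n+1],\qquad\text{where}\qquad [k]=\frac{q^{-k}-q^k}{q^{-1}-q}.
$$
For an $M$-bimodule $X$, let $X^o$ be the conjugate Hilbert space with the $M^\op$-bimodule structure $a^\op\bar\xi b^\op=\overline{a^*\xi b^*}$. Then $X\mapsto X^o$ is a tensor functor that is antilinear on morphisms.

Fix in addition a finite factor $L$, possibly $\C$, and put
$$
S=(M\boxtimes_{e_N}M^\op)\bar\otimes L,\qquad T=M\bar\otimes M^\op\bar\otimes L.
$$
Let $\tau$ be the tracial state on $S$, $E_T\colon S\to T$ the trace-preserving conditional expectation, and $\langle S,e_T\rangle$ the basic construction, with its trace $\Tr(xe_Ty)=\tau(xy)$. For $M$-bimodules $X$ and $Y$ we write $X\boxtimes Y$ for the $T$-bimodule $X\otimes Y^o\otimes L^2(L)$. For a morphism $a$ of $M$-bimodules, put
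$$
a^\sharp=a\otimes a^o\otimes1.
$$
Note that $a^\sharp$ does not change if $a$ is multiplied by a scalar of modulus one.

We need three known facts about $T\subset S$. They are stated in the literature for $L=\C$, and the general case follows by tensoring with $L$.

\smallskip
The first is the Longo--Rehren description~\cite{LR} of $S$, see~\cite{P99,Ma}. We have $T'\cap S=\C1$ and
$$
L^2(S)=\bigoplus^\infty_{n=0}\K_n,\qquad \K_n=X_n\boxtimes X_n,
$$
as $T$-bimodules. The space $S_n$ of $T$-bounded vectors of $\K_n$ is a self-adjoint subspace of $S$, and $\Sa=\spn\bigcup_nS_n$ is a weakly dense $*$-subalgebra. The component $\K_k\otimes_T\K_l\to\K_n$ of the multiplication map $m$ is zero unless there is an isometric morphism $v\colon X_n\to X_k\otimes X_l$, and then it equals
\begin{equation}\label{eq:LR}
\Big(\frac{d_kd_l}{d_n}\Big)^{1/2}(v^*)^\sharp.
\end{equation}
In particular, $m$ is bounded, of norm $d_r$, on $\K_r\otimes_TL^2(S)$ and on $L^2(S)\otimes_T\K_r$.

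Denote by $P_n$ the projection onto $\K_n$. There are finitely many elements $y_{n,i}\in S_n$ such that $P_n=\sum_iy_{n,i}e_Ty_{n,i}^*$. Hence $P_n$ restricts to a normal map $S\to S_n$,
$$
P_n(x)=\sum_iy_{n,i}E_T(y_{n,i}^*x).
$$
The element $\sum_iy_{n,i}y_{n,i}^*$ commutes with $T$ and has trace $\Tr(P_n)=d_n^2$. So it equals $d_n^21$, and
\begin{equation}\label{eq:trace}
\Tr(xP_ny)=d_n^2\,\tau(xy)\qquad(x,y\in S).
\end{equation}

\smallskip
The second fact is an approximation property. By a multiplier we mean a normal completely bounded map $S\to S$ that is scalar on every $S_n$. It is finitely supported if it is a linear combination of the maps $P_n$. De Commer, Freslon and Yamashita~\cite{DFY} proved that the dual of $SU_q(2)$ has the central almost completely positive approximation property. Popa and Vaes~\cite{PV3} showed that central multipliers of a quantum group define multipliers of its representation category, and these define multipliers of symmetric enveloping algebras, without loss of complete positivity or increase of the cb-norm. Together these results give the following.

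\begin{theorem}[\cite{DFY,PV3}]\label{thm:multipliers}
There is a sequence of ucp multipliers $\Phi_j\colon S\to S$ such that $\|\Phi_j(x)-x\|_2\to0$ for all $x\in S$ and every $\Phi_j$ is a cb-norm limit of finitely supported multipliers.
\end{theorem}

The maps $\Phi_j$ preserve $\tau$, fix $T$ pointwise and satisfy $\tau(\Phi_j(x)y)=\tau(x\Phi_j(y))$. Their ranges lie in the norm closure $\overline{\Sa}$ of $\Sa$.

\smallskip
A subalgebra $Q\subset S$ is called amenable relative to $T$ if there is a $Q$-central state on $\langle S,e_T\rangle$ extending $\tau$. The third fact is Popa's theorem~\cite{P99} that $S$ is amenable relative to $T$ only when the square of the norm of the principal graph equals the index. As $\|A_\infty\|^2=4$,
\begin{equation}\label{eq:nonamenable}
S\ \text{is not amenable relative to}\ T.
\end{equation}

\smallskip
Finally, we use Popa's intertwining theorem~\cite{P06b}. For a subalgebra $A\subset S$ we write $A\prec T$ if there are a projection $p\in M_k(T)$, a unital normal $*$-homomorphism $\psi\colon A\to pM_k(T)p$ and a nonzero partial isometry $v\in M_{1,k}(S)p$ with $av=v\psi(a)$ for all $a\in A$. This is the case whenever there is a finite set $F\subset S$ such that
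\begin{equation}\label{eq:intertwining}
\inf\Big\{\sum_{y\in F}\|E_T(y^*a)\|_2: a\in A\ \text{unitary}\Big\}>0.
\end{equation}

\bigskip

\section{An asymptotically bimodular isometry}\label{sec:isometry}

Choose isometric morphisms $w_{k,l}\colon X_{k+l}\to X_k\otimes X_l$. They define a $T$-bimodular isometry
$$
V\colon L^2(S)\to L^2(S)\otimes_TL^2(S),\qquad V|_{\K_n}=\frac{1}{\sqrt{n+1}}\sum_{k+l=n}w_{k,l}^\sharp.
$$
In this section we prove that $V$ is almost $S$-bimodular in high degrees.

\begin{proposition}\label{prop:AO}
For every $r\ge0$, the norms of the $T$-bimodule maps
$$
\big((m\otimes1)(1\otimes V)-Vm\big)\big|_{\K_r\otimes_T\K_n}\qquad\text{and}\qquad
\big((1\otimes m)(V\otimes1)-Vm\big)\big|_{\K_n\otimes_T\K_r}
$$
tend to zero as $n\to\infty$.
\end{proposition}

Fix $r$. For $k\ge r$ and $|j|\le r$, choose isometric morphisms $v_{k,j}\colon X_{k+j}\to X_r\otimes X_k$. The next estimate is contained in~\cite{VV}. We give a short proof with highest weight vectors, following the proof of a similar estimate by Habbestad and Neshveyev~\cite[Lemma~4.2]{HN}.

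\begin{lemma}\label{lem:6j}
The phases of $w_{k,l}$ and $v_{k,j}$ can be chosen so that
$$
\|(1\otimes w_{k,l})v_{k+l,j}-(v_{k,j}\otimes1)w_{k+j,l}\|\le Cq^{2k}\qquad(k\ge r,\ l\ge0,\ |j|\le r),
$$
where $C$ depends only on $q$ and $r$.
\end{lemma}

\bp
We may work with $U_q(\mathfrak{su}_2)$-modules. Then $X_n$ has an orthonormal basis $\xi^n_i$, $|i|\le n$, with
$$
\mathsf K\xi^n_i=q^i\xi^n_i,\qquad \mathsf E\xi^n_i=([n-i][n+i+1])^{1/2}\xi^n_{i+1},
$$
and $\Delta(\mathsf E)=\mathsf E\otimes\mathsf K+\mathsf K^{-1}\otimes\mathsf E$. We normalize the morphisms by
$$
w_{k,l}\xi^{k+l}_{k+l}=\xi^k_k\otimes\xi^l_l,\qquad
v_{k,j}\xi^{k+j}_{k+j}=\sum^{r-j}_{i=0}c_i\,\xi^r_{j+i}\otimes\xi^k_{k-i},\quad c_0\ge0.
$$
The last vector is annihilated by $\mathsf E$, so for $0\le i<r-j$ we have
$$
c_i\,q^{k-i}([r-j-i][r+j+i+1])^{1/2}+c_{i+1}\,q^{-j-i-1}([i+1][2k-i])^{1/2}=0.
$$
Hence $|c_{i+1}|\le C'q^{2k}|c_i|$, and therefore $v_{k,j}\xi^{k+j}_{k+j}=\xi^r_j\otimes\xi^k_k+O(q^{2k})$. It follows that both isometries in the statement send the highest weight vector of $X_{k+l+j}$ to
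$$
\xi^r_j\otimes\xi^k_k\otimes\xi^l_l+O(q^{2k}),
$$
uniformly in $l$. Their difference is a morphism defined on an irreducible module, so its norm is attained on every unit vector.
\ep

\bp[Proof of Proposition~\ref{prop:AO}]
Consider the first map. We compare the components of its two terms in the mutually orthogonal spaces $\K_{k'}\otimes_T\K_l$. They vanish unless $|k'+l-n|\le r$. The number of such pairs $(k',l)$ with $l>n-r$ is bounded independently of $n$, and the corresponding components have norm $O(n^{-1/2})$.

For the remaining pairs write $k=n-l\ge r$ and $k'=k+j$. By~\eqref{eq:LR}, the two components are
$$
\Big(\frac{d_rd_k}{(n+1)d_{k+j}}\Big)^{1/2}a^\sharp\qquad\text{and}\qquad
\Big(\frac{d_rd_n}{(n+j+1)d_{n+j}}\Big)^{1/2}b^\sharp,
$$
where
$$
a=(v_{k,j}^*\otimes1)(1\otimes w_{k,l}),\qquad b=w_{k+j,l}v_{n,j}^*.
$$
Multiply $a$ on the right by $1=\sum_{i}v_{n,i}v_{n,i}^*$. As $v_{k,j}^*v_{k,i}=\delta_{ij}1$, Lemma~\ref{lem:6j} gives $\|a-b\|=O(q^{2k})$. Both ratios $d_k/d_{k+j}$ and $d_n/d_{n+j}$ equal $q^{2j}+O(q^{2k})$. So the two components differ by $O(n^{-1/2}(q^{2k}+n^{-1}))$. Summing the squares over $k$ and $j$, we find that the first map has norm $O(n^{-1/2})$.

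Passing to conjugate objects reverses the order of tensor factors and fixes every $X_n$. Hence the mirror image of Lemma~\ref{lem:6j} holds as well, for some choice of phases. Since $a\mapsto a^\sharp$ ignores phases, the same computation applies to the second map.
\ep

\bigskip

\section{Normalizers of amenable subalgebras}\label{sec:normalizers}

This section is devoted to the following analogue of the dichotomy of Popa and Vaes.

\begin{theorem}\label{thm:dichotomy}
Assume $A\subset S$ is an amenable von Neumann subalgebra, and let $\G$ be the group of unitaries of $S$ normalizing $A$. Then $A\prec T$, or $\G''$ is amenable relative to $T$.
\end{theorem}

Consider the $S$-bimodules
$$
\HH_0=\bigoplus^\infty_{k=1}L^2(S)^{\otimes_Tk}\otimes_AL^2(S),\qquad \HH=L^2(S)\otimes_T\HH_0.
$$
We identify $S$ with its left action on $\HH$ and denote the right action by $\rho$. Put
$$
\NN=(S\cup\rho(S))'',\qquad \NN_0=(T\cup\rho(S))'',\qquad \NN_n=\spn S_n\NN_0.
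$$

\begin{lemma}\label{lem:grading}
There is a faithful normal conditional expectation $E\colon\NN\to\NN_0$ extending $E_T$. The spaces $\NN_n$ are self-adjoint and span a weakly dense $*$-subalgebra of $\NN$.
\end{lemma}

\bp
Let $e\in\NN_0'$ be the projection onto $\K_0\otimes_T\HH_0\cong\HH_0$. The $T$-$S$-bimodule $\HH$ embeds into $\HH_0$, so the map $\NN_0\to\NN_0e$ is an isomorphism. Since $ex\rho(y)e=E_T(x)\rho(y)e$ for $x,y\in S$, the formula $eze=E(z)e$ defines a normal conditional expectation extending $E_T$.

Extend $P_n$ to a normal map $\NN\to\NN_n$ by $P_n(z)=\sum_iy_{n,i}E(y_{n,i}^*z)$. For $y\in S_n$, the identity $by=P_n(by)$ holds for $b\in T\rho(S)$, hence for all $b\in\NN_0$. Thus $\NN_0S_n\subset\NN_n$, which gives the second statement.

In the same way, for $x\in S_k$ and $x'\in S_l$ the identity
$$
E(xzx')=\sum_{n\le k+l}E(xP_n(z)x')
$$
holds for $z\in\Sa\rho(S)$, hence for all $z\in\NN$. If $E(z^*z)=0$, then $P_n(z)=0$ for all $n$, so $exzx'e=0$ for all $x,x'\in\Sa$. As $\Sa e\HH$ is total in $\HH$, we get $z=0$.
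\ep

Fix a faithful normal state $\varphi$ on $\NN_0$. Let $H=L^2(\NN,\varphi\circ E)$ be the standard form of $\NN$, with modular conjugation $J$, and let $H_n$ be the closure of $\NN_n$ in $H$. Then
$$
H=\bigoplus^\infty_{n=0}H_n=L^2(S)\otimes_TH_0,\qquad H_n=\K_n\otimes_TH_0.
$$
The span of the spaces $\NN_n$ is a core for the Tomita operator, which preserves each of them. Hence $JH_n=H_n$. Denote by $Q_n$ the projection onto $H_0\oplus\dots\oplus H_n$.

We view $H$ as an $S$-bimodule, with $\xi y=Jy^*J\xi$. Let $\RR\subset B(H)$ be the von Neumann algebra generated by $\rho(S)\subset\NN$ and $J\rho(S)J$. It commutes with both actions of $S$ and preserves every~$H_n$. The space $L^2(S)\otimes_TH$ is then also an $S$-bimodule with a commuting action of $\RR$, and the isometry
$$
W=V\otimes1\colon H=L^2(S)\otimes_TH_0\to L^2(S)\otimes_TL^2(S)\otimes_TH_0=L^2(S)\otimes_TH
$$
intertwines the actions of $\RR$.

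\begin{lemma}\label{lem:W}
For all $x,y\in\overline{\Sa}$, we have
$$
\lim_{n\to\infty}\sup\{\|x(W\xi)y-W(x\xi y)\|:\|\xi\|\le1,\ Q_n\xi=0\}=0.
$$
\end{lemma}

\bp
It is enough to treat the two sides separately, for $x,y\in S_r$. The operators in question then change the total degree by at most $r$. So we only need to show that their restrictions to $H_n$ tend to zero in norm.

For $x$, this restriction is the bounded operator $\xi\mapsto x\otimes\xi$ from $H_n$ to $\K_r\otimes_T\K_n\otimes_TH_0$, followed by the first map of Proposition~\ref{prop:AO} tensored with $1_{H_0}$.

For $y$, observe that $H_0y=Jy^*H_0\subset H_r$. So $h\mapsto hy$ is a bounded left $T$-linear map $R_y\colon H_0\to\K_r\otimes_TH_0$. As the two actions of $S$ commute, the right action of $y$ on $H$ is $(m\otimes1)(1\otimes R_y)$. The restriction we need to estimate is therefore $1\otimes R_y$, followed by the second map of Proposition~\ref{prop:AO} tensored with $1_{H_0}$.
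\ep

Next we construct almost invariant vectors, by the method of Ozawa and Popa~\cite{OP}. For $u\in\G$, put $b_u=\rho(u^*)J\rho(u^*)J\in\RR$.

\begin{lemma}\label{lem:vectors}
There is a sequence of unit vectors $\xi_i\in H$ such that
\begin{enumerate}
\item $\langle x\xi_i,\xi_i\rangle=\langle\xi_ix,\xi_i\rangle=\tau(x)$ for all $x\in S$;
\item $\|a\rho(a^*)\xi_i-\xi_i\|\to0$ for all unitaries $a\in A$;
\item $\|b_u(u\xi_iu^*)-\xi_i\|\to0$ for all $u\in\G$.
\end{enumerate}
\end{lemma}

\bp
If $D\subset S$ is amenable, then $a\otimes b^\op\mapsto\tau(ab)$ is a state on $D\otimes_{\min}D^\op$. Hence, for every multiplier $\Phi$, the formula
$$
\omega^D_\Phi(x\otimes y^\op)=\tau(\Phi(x)E_D(y))
$$
defines a functional of norm $\le\|\Phi\|_\cb$ on $S\otimes_{\min}S^\op$. It is a state if $\Phi$ is ucp.

Take $u\in\G$ and put $\hat u=u\otimes(u^*)^\op$. The algebra $D=(A\cup\{u\})''$ is amenable, and $\omega^D_{\Phi_i}(\hat u)=\tau(\Phi_i(u)u^*)\to1$. Therefore $\|\omega^D_{\Phi_i}\circ\Ad\hat u-\omega^D_{\Phi_i}\|\to0$. We have $\omega^A_\Phi=\omega^D_\Phi\circ(\iota\otimes E_A^\op)$, and $\iota\otimes E_A^\op$ commutes with $\Ad\hat u$. Hence
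\begin{equation}\label{eq:invariance}
\|\omega^A_{\Phi_i}\circ\Ad\hat u-\omega^A_{\Phi_i}\|\to0.
\end{equation}

As $S$ is a factor, the homomorphism $x\otimes y^\op\mapsto x\rho(y)$ is injective on the algebraic tensor product, and the norm induced from $\NN$ dominates the minimal one. So, by the Kaplansky density theorem, if a functional on $S\otimes_{\min}S^\op$ agrees on elementary tensors with an element of~$\NN_*$, then the norm of that element is at most the norm of the functional.

The bimodule $\HH$ contains $L^2(S)\otimes_TL^2(S)\otimes_AL^2(S)$, and
$$
\omega^A_{P_n}(x\otimes y^\op)=\sum_k\big\langle x\rho(y)(1\otimes1\otimes1),\,y_{n,k}\otimes y_{n,k}^*\otimes1\big\rangle.
$$
Thus $\omega^A_\Phi$ comes from $\NN_*$ when $\Phi$ is finitely supported. By Theorem~\ref{thm:multipliers} and the previous paragraph, the states $\omega^A_{\Phi_i}$ come from normal states $\omega_i$ on $\NN$, and \eqref{eq:invariance} holds in $\NN_*$.

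Let $\xi_i$ be the vector in the positive cone of $H$ representing $\omega_i$. Property (1) holds because $\omega_i|_S=\tau$ and $J\xi_i=\xi_i$. Property (2) holds because $\omega_i(a\rho(a^*))=\tau(\Phi_i(a)a^*)\to1$. Property (3) follows from~\eqref{eq:invariance} and the Powers--St{\o}rmer inequality.
\ep

Lemma~\ref{lem:W} applies only to elements of $\overline{\Sa}$, and $\G$ need not lie in this algebra. To get around this we use the multipliers once more. Let $\F_j$ be the $S$-bimodule with a cyclic vector $\zeta_j$ such that $\langle x\zeta_jy,\zeta_j\rangle=\tau(\Phi_j(x)y)$. The vector $\zeta_j$ is tracial on both sides and commutes with $T$.

\begin{lemma}\label{lem:extension}
The left action of $S$ on $\F_j$ extends to a ucp map $\Psi_j\colon\langle S,e_T\rangle\to B(\F_j)$ whose range commutes with the right action of $T$.
\end{lemma}

\bp
For every $n$, the $S$-$T$-bimodule map
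$$
L^2(S)\otimes_T\K_n\to\F_j,\qquad x\otimes y\mapsto x\zeta_jy,
$$
is bounded. Indeed, any finite sum of elementary tensors can be rewritten as $\sum_ix_i\otimes y_{n,i}^*$ with $\sum_i\|x_i\|_2^2$ equal to the square of its norm, and $\|x_i\zeta_jy_{n,i}^*\|\le\|x_i\|_2\|y_{n,i}\|$. Summing these maps over $n$ with small positive coefficients, we get a bounded $S$-$T$-bimodule map $L^2(S)\otimes_TL^2(S)\to\F_j$ with dense range. By polar decomposition, $\F_j$ is isomorphic to an $S$-$T$-subbimodule of $L^2(S)\otimes_TL^2(S)$. We define $\Psi_j(z)$ as the compression of $z\otimes1$ to it.
\ep

\bp[Proof of Theorem~\ref{thm:dichotomy}]
Fix a free ultrafilter $\mathcal U$ on the set of indices and consider the vector $\xi=(\xi_i)_i$ in the Hilbert space ultrapower $H^{\mathcal U}$. Operators on $H$ act on $H^{\mathcal U}$ termwise. Let $Q$ be the supremum of the projections $Q_n$ on $H^{\mathcal U}$. It commutes with $\RR$ and with the left action of $\Sa$.

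\smallskip
Assume first that $Q\xi\ne0$. For $z\in S$ we have $Q_nzQ_n=\sum_{k\le2n}Q_nP_k(z)Q_n$ on $H$. For $t\in T$ we have $\|tQ_n\xi\|=\|Q_nt\xi\|\le\|t\|_2$. Hence, for every unitary $b\in\RR$,
\begin{equation}\label{eq:near}
|\langle bzQ_n\xi,Q_n\xi\rangle|\le\sum_{k\le2n}\sum_i\|y_{k,i}\|\,\|E_T(y_{k,i}^*z)\|_2.
\end{equation}
In particular, the vectors $Q_n\xi$ define normal functionals on $S$, and then so does their limit $Q\xi$. The same is true of $\xi$. By the Kaplansky density theorem, the identity $zQ\xi=Qz\xi$ therefore extends from $z\in\Sa$ to all $z\in S$. Lemma~\ref{lem:vectors}(2) now gives $a\rho(a^*)Q\xi=Q\xi$ for all unitaries $a\in A$.

Choose $n$ such that $\|Q_n\xi-Q\xi\|\le\|Q\xi\|/4$. Then
$$
|\langle\rho(a^*)aQ_n\xi,Q_n\xi\rangle|\ge\|Q\xi\|^2/2
$$
for all unitaries $a\in A$. Together with~\eqref{eq:near} this gives~\eqref{eq:intertwining}, so $A\prec T$.

\smallskip
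Assume now that $Q\xi=0$. Consider the unit vectors
$$
\eta_{ij}=\zeta_j\otimes W\xi_i\otimes\zeta_j\in\F_j\otimes_S(L^2(S)\otimes_TH)\otimes_S\F_j=\F_j\otimes_TH\otimes_S\F_j.
$$
The algebra $\RR$ acts on the factor $H$ of this space. For $x,y\in S$ and $b\in\RR$, Lemma~\ref{lem:W} gives
\begin{align*}
\lim_{i\to\mathcal U}\langle b(x\eta_{ij}y),\eta_{ij}\rangle
&=\lim_{i\to\mathcal U}\big\langle b\big(\Phi_j(x)(W\xi_i)\Phi_j(y)\big),W\xi_i\big\rangle\\
&=\big\langle b\big(\Phi_j(x)\xi\Phi_j(y)\big),\xi\big\rangle.
\end{align*}
By Lemma~\ref{lem:vectors}(1), the last expression tends to $\langle b(x\xi y),\xi\rangle$ as $j\to\infty$. In particular, for $u\in\G$, Lemma~\ref{lem:vectors}(3) shows that the unitary $U_u\colon\eta\mapsto b_u(u\eta u^*)$ satisfies
$$
\lim_{j\to\infty}\lim_{i\to\mathcal U}\|U_u\eta_{ij}-\eta_{ij}\|=0.
$$

Define a state on $\langle S,e_T\rangle$ by
$$
\Omega(z)=\lim_{j\to\mathcal U}\lim_{i\to\mathcal U}\langle(\Psi_j(z)\otimes1\otimes1)\eta_{ij},\eta_{ij}\rangle.
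$$
It extends $\tau$. Since $S$ lies in the multiplicative domain of $\Psi_j$, we have
$$
U_u(\Psi_j(z)\otimes1\otimes1)U_u^*=\Psi_j(uzu^*)\otimes1\otimes1,
$$
so $\Omega$ is $\G$-central. As $|\Omega(xz)|$ and $|\Omega(zx)|$ are at most $\|x\|_2\|z\|$ for $x\in S$, the state $\Omega$ is $\G''$-central.
\ep

We record one immediate consequence.

\begin{corollary}
Assume $M$ is hyperfinite. If $M\boxtimes_{e_N}M^\op=S^{(1)}\bar\otimes S^{(2)}$, then $S^{(1)}$ or $S^{(2)}$ is amenable. So $M\boxtimes_{e_N}M^\op$ is either prime or McDuff.
\end{corollary}

\bp
We take $L=\C$, so that $T$ is amenable. If the factor $S^{(1)}$ is nonamenable, then $S^{(1)}\not\prec T$. By~\cite[Corollary~F.14]{BO} there is then an abelian subalgebra $A\subset S^{(1)}$ with $A\not\prec T$. The unitaries of $S^{(2)}$ normalize $A$. Hence $S^{(2)}$ is amenable relative to $T$, and therefore amenable.
\ep

\bigskip

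\section{Regular subalgebras}\label{sec:regular}

We now come to the main result.

\begin{theorem}\label{thm:main}
Assume $N\subset M$ is an inclusion of II$_1$ factors with principal graph $A_\infty$ and index larger than $4$, and $L$ is a finite factor. Then every regular amenable von Neumann subalgebra of $S=(M\boxtimes_{e_N}M^\op)\bar\otimes L$ has nonamenable relative commutant. In particular, $S$ has no Cartan subalgebra and no regular irreducible hyperfinite subfactor.
\end{theorem}

In view of Theorem~\ref{thm:dichotomy}, what remains to be proved is the following statement, in which amenability plays no role.

\begin{proposition}\label{prop:regular}
If $B\subset S$ is a regular von Neumann subalgebra such that $B'\cap S\subset B$, then $B\not\prec T$.
\end{proposition}

Suppose, to the contrary, that $B\prec T$. Denote by $\G$ the normalizer of $B$ and put $Z=B'\cap S$, which is the center of $B$. We write $\E$ for $L^2(S)$ viewed as an $S$-$T$- or $B$-$T$-bimodule, and $\dim$ for the dimension of a right $T$-module. Let
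$$
\B=B'\cap\langle S,e_T\rangle=\End_{B\text{-}T}(\E).
$$
The center of $\B$ contains $Z$. The group $\G$ acts on $\B$ by conjugation. This action is ergodic, since the fixed point algebra $S'\cap\langle S,e_T\rangle$ is anti-isomorphic to $T'\cap S=\C1$.

\begin{lemma}\label{lem:abelian}
There is a nonzero projection $e\in\B$ such that $\Tr(e)<\infty$ and $e\B e=Ze$.
\end{lemma}

\bp
Take $\psi\colon B\to pM_k(T)p$ and $v$ as in the definition of $B\prec T$, and put
$$
C_T=\psi(B)'\cap pM_k(T)p\subset C_S=\psi(B)'\cap pM_k(S)p.
$$
Since $vC_Sv^*\subset Z$, the projection $f=v^*v\in C_S$ satisfies $fC_Sf=\psi(Z)f$. As $C_S$ is finite, it follows that there are a nonzero central projection $z\in C_S$, dominated by the central support of~$f$, and $r\ge1$ such that $C_Sz\cong M_r(\psi(Z)z)$.

The subalgebra $C_Tz$ contains the center $\psi(Z)z$. Among its nonzero projections having constant rank on their central support, take one of minimal rank. All its subprojections in $C_Tz$ are obtained by cutting with projections of $\psi(Z)$. Since $C_Tz$ is isomorphic to a direct summand of~$C_T$, we get a projection $p_0\in C_T$ with $p_0C_Tp_0=\psi(Z)p_0$ and $p_0z\ne0$.

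Choose $c\in C_S$ such that $vcp_0\ne0$. Multiplication by this row is a nonzero $B$-$T$-bimodule map $p_0L^2(T)^k\to\E$. The closure of its range is isomorphic to a subbimodule of $p_0L^2(T)^k$, and we let $e$ be the projection onto it.
\ep

We fix such a projection $e$ and put $\sigma=e\E$. By ergodicity, the projections $ueu^*$, $u\in\G$, have supremum $1$. Hence $\B$ is of type I, and if $Z=L^\infty(\Omega,\tau)$, then the center of $\B$ is $L^\infty(Y)$, where $Y=\bigsqcup_iY_i$ is a countable disjoint union of measurable subsets $Y_i\subset\Omega$. Denote by $Y_\omega$ the fiber of $Y$ over $\omega\in\Omega$.

Let $\MM$ be the class of $B$-$T$-bimodules that embed into $\E^{\oplus\infty}$. Up to isomorphism, $\pi\in\MM$ is determined by its multiplicity function $\mu_\pi\colon Y\to\Z_+\cup\{\infty\}$. There is a function $\kappa\colon Y\to(0,\infty)$ such that
\begin{equation}\label{eq:dim}
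\dim\pi=\int_\Omega\sum_{y\in Y_\omega}\kappa(y)\mu_\pi(y)\,d\tau(\omega)\qquad(\pi\in\MM).
\end{equation}
Conjugation by $\G$ preserves $\Tr$, $Z$ and $\tau|_Z$. So the functions $\kappa$ and $\mu_\E$ are $\G$-invariant, hence constant.

\begin{lemma}\label{lem:finite}
We have $\mu_\E\le\kappa<\infty$. Moreover, $e=\sum^k_{a=1}x_ae_Tx_a^*$ for some $x_a\in\sigma\cap S$.
\end{lemma}

\bp
Write $\sigma\cong p_0L^2(T)^k$, with $B$ acting through a homomorphism $\psi\colon B\to p_0M_k(T)p_0$, and let $z_0\in Z$ be the support of $\sigma$. By~\eqref{eq:dim}, the unnormalized trace of $\psi(z)$ is $\kappa\tau(zz_0)$ for $z\in Z$.

An isometric $B$-$T$-bimodule map $\sigma\to\E$ is the multiplication by a row $x\in M_{1,k}(L^2(S))p_0$ such that $bx=x\psi(b)$ for $b\in B$. The entries of $x$ lie in the range of this map. For two such rows, the element $x{x'}^*\in L^1(S)$ commutes with $B$, so it belongs to $L^1(Z)$. Computing $\tau(zx{x'}^*)$ for $z\in Z$, we find that $xx^*=\kappa z_0$, and that $x{x'}^*=0$ if the ranges are orthogonal.

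In particular, the entries of $x$ are bounded, and the projection onto the range is $\sum_ax_ae_Tx_a^*$. This proves the second statement. Next, $\E$ contains $\mu_\E$ mutually orthogonal copies of $\sigma$. They give mutually orthogonal projections $\kappa^{-1}x^*x\le p_0$, each of trace $\tau(z_0)$. As $p_0$ has trace $\kappa\tau(z_0)$, we get $\mu_\E\le\kappa$.
\ep

Consider the closure $\sigma_n\subset\E$ of $m(\sigma\otimes_T\K_n)$. It is a $B$-$T$-bimodule, isomorphic to a subbimodule of $\sigma\otimes_T\K_n$. Take a nonzero contraction $x\in\sigma\cap S$. Then $\sigma_n$ contains the range of~$xP_n$, so by~\eqref{eq:trace},
\begin{equation}\label{eq:lower}
\dim\sigma_n\ge\Tr(xP_nx^*)=\|x\|_2^2\,d_n^2\ge\|x\|_2^2\,q^{-4n}.
\end{equation}
We are going to show that $\sigma_n$ cannot grow this fast. For this we need the $S$-$T$-bimodules
$$
\E_n=\E\otimes_T(X_n\boxtimes X_0).
$$

\begin{lemma}\label{lem:induced}
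The $S$-$T$-bimodules $\E_n$ are irreducible and pairwise nonisomorphic, and
$$
\E_n\cong\E\otimes_T(X_0\boxtimes X_n),\qquad \E\otimes_T\K_n\cong\E_0\oplus\E_1\oplus\dots\oplus\E_{2n}.
$$
\end{lemma}

\bp
If $U$ and $U'$ are of the form $X_k\boxtimes X_l$, then restriction to $\K_0\otimes_TU$ defines an isomorphism
$$
\Hom_{S\text{-}T}(\E\otimes_TU,\E\otimes_TU')\cong\Hom_{T\text{-}T}(U,\E\otimes_TU').
$$
Indeed, a morphism $t$ on the right takes values in the sum of finitely many spaces $\K_r\otimes_TU'$, so its extension $(m\otimes1)(1\otimes t)$ is bounded. By the fusion rules, $X_n\boxtimes X_0$ has multiplicity $\delta_{nn'}$ both in $\bigoplus_r\K_r\otimes_T(X_{n'}\boxtimes X_0)$ and in $\bigoplus_r\K_r\otimes_T(X_0\boxtimes X_{n'})$, and the same holds for $X_0\boxtimes X_n$. This proves everything except the last isomorphism. For that one, write $\K_n=(X_0\boxtimes X_n)\otimes_T(X_n\boxtimes X_0)$ and decompose $X_n\otimes X_n$.
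\ep

\bp[Proof of Proposition~\ref{prop:regular}]
The largest $B$-$T$-subbimodule of $\E_j$ belonging to $\MM$ is $\G$-invariant, hence it is an $S$-$T$-subbimodule. So, as a $B$-$T$-bimodule, $\E_j$ either belongs to $\MM$ or is disjoint from $\E$. We consider two cases.

\smallskip
Assume first that $\E_j$ is disjoint from $\E$ for all $j\ge1$. Let $m_n\colon\E\otimes_T\K_n\to\E$ be the multiplication map. We have $m_nm_n^*=d_n^21$, and $d_n^{-2}m_n^*m_n$ is the projection onto the summand~$\E_0$ in Lemma~\ref{lem:induced}. By our assumption this projection is central in $\End_{B\text{-}T}(\E\otimes_T\K_n)$, so it commutes with $e\otimes1$. It follows that $d_n^{-2}m_n(e\otimes1)m_n^*$ is the projection onto $\sigma_n$.

The map $z\mapsto m_n(z\otimes1)m_n^*$ on $\langle S,e_T\rangle$ is $S$-bimodular and sends $e_T$ to $P_n$. By Lemma~\ref{lem:finite} and~\eqref{eq:trace} we therefore get
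$$
\dim\sigma_n=d_n^{-2}\sum_a\Tr(x_aP_nx_a^*)=\Tr(e)\qquad\text{for all}\quad n,
$$
contradicting~\eqref{eq:lower}.

\smallskip
Assume now that $\E_r\in\MM$ for some $r\ge1$. Then $\MM$ is closed under tensoring with $X_r\boxtimes X_0$. Since $X_1\subset X_r\otimes X_r$, it is closed under tensoring with $X_1\boxtimes X_0$, and by Lemma~\ref{lem:induced} also with $X_0\boxtimes X_1$.

The functor $\pi\mapsto\pi\otimes_T(X_1\boxtimes X_0)$ commutes with direct sums and with cutting by projections of $Z$. It therefore acts on multiplicity functions fiberwise, by matrices $(a(y,y'))_{y,y'\in Y_\omega}$. Explicitly, for $y\in Y_i$ the entry $a(y,y')$ is the value at $y'$ of the multiplicity function of the image of the bimodule with multiplicity function $1_{Y_i}$. For almost every $\omega$ these matrices have the following properties.
\begin{enumerate}
\item Every row has sum $d=d_1$. This follows from~\eqref{eq:dim}, since $\kappa$ is constant and the functor multiplies dimensions by $d_1$. In particular, $d=q^{-2}+1+q^2$ is an integer, so $d\ge4$.
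\item We have $a(y,y')\ne0$ if and only if $a(y',y)\ne0$. This follows from Frobenius reciprocity, since $X_1$ is self-dual.
\item We have $a^2\ge a$ entrywise, since $X_1\subset X_1\otimes X_1$.
\end{enumerate}

Consider the graph on $Y_\omega$, possibly with loops, in which $y$ and $y'$ are adjacent when $a(y,y')\ne0$. Every vertex has at most $d$ neighbors. Fix a root, and call a neighbor of $y$ a successor if it is further from the root than $y$. A vertex $y$ different from the root has at most $d-1$ successors, and at most $d-2$ if it carries a loop. If it carries no loop and $y'$ is a successor of $y$, then by (3) there is a vertex $y''\ne y$ adjacent to both $y$ and $y'$. Neither $y$ nor $y''$ is a successor of $y'$, so $y'$ has at most $d-2$ successors. In both cases there are at most
$$
\gamma=(d-1)(d-2)
$$
ways to take two consecutive steps from $y$ away from the root. Hence every ball of radius $n$ has at most $C\gamma^{n/2}$ vertices, with $C$ depending only on $d$. The same bound holds for the graph defined by $X_0\boxtimes X_1$.

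The function $\mu_\sigma$ is supported on at most one point of each fiber, and $\K_n$ is contained in
$$
(X_1\boxtimes X_0)^{\otimes n}\otimes_T(X_0\boxtimes X_1)^{\otimes n}.
$$
So $\mu_{\sigma_n}$ is supported on at most $C^2\gamma^n$ points of each fiber. Since $\sigma_n\subset\E$, we also have $\mu_{\sigma_n}\le\kappa$ by Lemma~\ref{lem:finite}. Therefore
$$
\dim\sigma_n\le C^2\kappa^2\gamma^n.
$$
On the other hand, $q^{-4}+q^4=(d-1)^2-2$ and $d\ge4$, whence
$$
q^{-4}>(d-1)^2-3\ge\gamma.
$$
This again contradicts~\eqref{eq:lower}.
\ep

\bp[Proof of Theorem~\ref{thm:main}]
Suppose $A\subset S$ is regular and both $A$ and $A'\cap S$ are amenable. The algebra $B=A\vee(A'\cap S)$ is generated by two commuting amenable algebras, so it is amenable. It is normalized by the normalizer of $A$, so it is regular, and it contains $B'\cap S$. By Theorem~\ref{thm:dichotomy} and~\eqref{eq:nonamenable} we have $B\prec T$, which is impossible by Proposition~\ref{prop:regular}.
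\ep

\begin{corollary}
For every hyperfinite subfactor $N\subset M$ with principal graph $A_\infty$ and index larger than $4$, the factor $M\boxtimes_{e_N}M^\op$ has an irreducible quasi-regular hyperfinite subfactor, but it is not isomorphic to a crossed product of an amenable finite von Neumann algebra by a free trace-preserving cocycle action of a discrete group.
\end{corollary}

\bp
The subfactor is $M\bar\otimes M^\op$. In a crossed product by a free cocycle action the base algebra is regular and contains its relative commutant, so Theorem~\ref{thm:main} applies.
\ep

\begin{remark}
Neither assumption on the subfactor can be omitted. A hyperfinite subfactor with principal graph $A_\infty$ and index $4$ has hyperfinite symmetric enveloping algebra~\cite{P99}. A diagonal subfactor of $R$ defined by an outer action of a free group has nonamenable standard invariant, but $R\bar\otimes R^\op$ is regular and irreducible in its symmetric enveloping algebra.\ee
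\end{remark}

\bigskip

\end{document}
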